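\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb, mathrsfs}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\nopagebreak\smallskip}

\title{Admissibility over Function Fields of Curves\\ over Henselian Fields}
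\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group is admissible over a field $F$ when it is the Galois group of a maximal subfield of a central division $F$-algebra. We determine the admissible groups over function fields of curves over any henselian valued field whose residue field is separably closed or finite. The value group is arbitrary, so the result covers $k((t_1))\cdots((t_n))(x)$ for $k$ algebraically closed, and curves over higher local fields. The criterion is the existence of a certain series in each Sylow subgroup, with ranks read off from the convex subgroups of the value group. In mixed characteristic we assume that the order of the group is prime to the residue characteristic, and for a finite residue field we assume that the curve has a rational point.
\end{abstract}

\section{Introduction}

The admissibility problem goes back to Schacher \cite{Sc}, who showed that a group admissible over $\Q$ has metacyclic Sylow subgroups. Sonn \cite{So} proved the converse for solvable groups. Complete answers have come from field patching. Let $F$ be the function field of a curve over a complete discretely valued field $K$ with algebraically closed residue field $k$. Harbater, Hartmann and Krashen \cite{HHK11} proved that a group of order prime to $\chr k$ is admissible over $F$ exactly when its Sylow subgroups are abelian of rank at most 2. Davidov \cite{Da} showed that the $p$-Sylow subgroup is unrestricted when $\chr K=\chr k=p$. Neftin and Paran \cite{NP} treated two-dimensional complete local domains.

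Less has been known over other base fields. For $p$-adic curves and groups of order prime to $p$, Reddy and Suresh \cite{RS} showed that each Sylow subgroup of an admissible group has a series with cyclic, metacyclic and cyclic factors. In the other direction, they showed that abelian Sylow subgroups of rank at most 4 suffice. We know of no classification in the literature over a base field whose valuation has higher rank.

We give one criterion that covers all of these function fields of curves. Let $K$ have a henselian valuation $v$ with value group $\Gamma$, and suppose that the residue field $k$ is separably closed or finite. For a prime $\ell\neq\chr k$, let $\Theta\subset\Z_\ell^\times$ be the image of the cyclotomic character of $k$. It is trivial if $k$ is separably closed, and it is the closure of $\langle q\rangle$ if $k=\mathbb{F}_q$. For a torsion-free abelian group $\Lambda$, put $\rk_\ell\Lambda=\dim_{\mathbb{F}_\ell}\Lambda/\ell\Lambda$.

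\begin{definition}\label{series}
Let $A$ be a subgroup of a finite $\ell$-group $N$. A \emph{series of type $(r_1,\dots,r_h)$ from $A$ to $N$} is a chain
\[A=A_0\le A_1\le\dots\le A_h=N_h\trianglelefteq N_{h-1}\trianglelefteq\dots\trianglelefteq N_0=N\]
in which $A_h$ is abelian and, for $1\le i\le h$:
\begin{enumerate}
\item[i.] $A_i/A_{i-1}$ and $N_{i-1}/N_i$ are abelian of rank at most $r_i$, and
\item[ii.] every element of $N_{i-1}$ acts on $A_i$ by conjugation as $a\mapsto a^s$ for some $s\in\Theta$.
\end{enumerate}
Suppose $\Gamma=\Delta_0\supsetneq\Delta_1\supsetneq\dots\supsetneq\Delta_h=0$ are convex subgroups and $r_i\le\rk_\ell(\Delta_{i-1}/\Delta_i)$. A \emph{$K$-series} is a series of such a type $(r_1,\dots,r_h)$ if $k$ is separably closed, and of type $(r_1,\dots,r_h,1)$ if $k$ is finite.
\end{definition}

For separably closed $k$, condition (ii) says that $A_i$ is central in $N_{i-1}$.

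\begin{theorem*}[Theorem \ref{main}]
Let $K$ be a field with a nontrivial henselian valuation whose residue field $k$ is separably closed or finite. Let $F$ be the function field of a regular projective geometrically integral $K$-curve $X$, with $X(K)\neq\emptyset$ if $k$ is finite. Let $G$ be a finite group, of order prime to $\chr k$ if $\chr K\ne\chr k$. Then $G$ is admissible over $F$ if and only if:
\begin{enumerate}
\item[i.] for each prime $\ell\neq\chr k$ there is a $K$-series from $1$ to an $\ell$-Sylow subgroup of $G$, and
\item[ii.] if $p=\chr K$ divides $|G|$, then $K$ has a finite extension of degree divisible by $p$.
\end{enumerate}
\end{theorem*}

Condition (ii) is automatic when $k$ is finite or $\Gamma\neq p\Gamma$. A series of type $(1)$ with $\Theta=1$ is a central cyclic subgroup with cyclic quotient, so the case $\Gamma=\Z$, $k=\bar k$ gives back the classifications of \cite{HHK11} and \cite{Da}. For $p$-adic curves with a rational point, the theorem closes the gap between the two conditions of \cite{RS}. In higher rank the answer looks quite different. Over $\mathbb{C}((t_1))((t_2))(x)$ the Sylow subgroups can have any nilpotency class, and the groups admissible over $K(x)$ are not determined by the absolute Galois group of $K$. The theorem does not decide the case in which $K$ has mixed characteristic and $\chr k$ divides $|G|$.

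The necessity of the criterion rests on a local-global principle of Mehmeti \cite{Me}. It lets us remove one cyclic or abelian layer at each end of a Sylow subgroup, as Reddy and Suresh do once for a discrete valuation \cite[Lemma 3.4]{RS}. Mehmeti's principle was carried over to henselian fields for quadratic forms in \cite{BDGMZ}. For sufficiency we assemble the Sylow subgroups on separate patches as in \cite{HHK11}, and we follow \cite{Da} in using generic Galois theory where patches meet. The main new point is the construction of each Sylow piece. We build it one layer of the value group at a time, and we use a free product of pro-$\ell$ groups to keep the Brauer class split by the cover.

Section \ref{patching} proves the patching statement that we need. Section \ref{necessity} shows that the criterion is necessary. Sections \ref{tame} and \ref{wild} construct the local pieces for $\ell\neq\chr k$ and for $p=\chr K$. Section \ref{mainsection} contains the proof of the main theorem and some of its consequences.

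\section{Field Patching}\label{patching}

Our base fields need not be complete. We therefore patch over $K((\varepsilon))$ and then specialize $\varepsilon$, as is usual for large fields \cite{Po}. We must do this in a way that preserves the index of an algebra. We write $\Gal(E)$ for the absolute Galois group of a field $E$. Recall that $E$ is PAC if every geometrically integral $E$-variety has a Zariski dense set of $E$-points.

\begin{definition}
A \emph{test field} for $E(y)$ is a field of one of two kinds. The first kind is $E((y))$. The second kind is defined when $E$ has a nontrivial henselian valuation: it is any henselian valued field $\Omega\supset E(y)$ such that $E\to\Omega$ is continuous.
\end{definition}

\begin{definition}
Let $\cG$ be a smooth affine group over $E$. Classes $\xi\in H^1(E((u)),\cG)$ and $\xi'\in H^1(E((z)),\cG)$ are \emph{linked} if some class over the fraction field $E((u,z))$ of $E[[u,z]]$ agrees with $\xi$ over $E((u))((z))$ and with $\xi'$ over $E((z))((u))$.
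\end{definition}

The second part of the next lemma is the argument of \cite[Lemma 5.3]{Da}.

\begin{lemma}\label{link}
Let $E$ be infinite. Then $\xi$ and $\xi'$ are linked in each of the following cases.
\begin{enumerate}
\item[i.] Both come from one class in $H^1(E,\cG)$.
\item[ii.] Both come from a finite constant subgroup $H\subset\cG$, where either $H$ is a $p$-group and $p=\chr E$, or $H$ is cyclic of order $\ell^m$ with $\ell\ne\chr E$ and $E(\mu_{\ell^m})/E$ cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) is clear. In case (ii), Saltman constructs an $H$-Galois cover of an open subset $V$ of an affine space whose fibers include all $H$-Galois algebras over all field extensions of $E$ (\cite[Theorem 2.3]{Sa78}, \cite[Theorem 2.1]{Sa82}). Over a complete field the fiber is locally constant on the points of $V$, by Krasner's lemma. The fields $E((u))((z))$ and $E((z))((u))$ are the completions of $E((u,z))$ at two distinct discrete valuations. Weak approximation on $V$ gives the required class.
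\end{proof}

\begin{proposition}\label{patch}
Let $K$ be PAC or have a nontrivial henselian valuation. Let $\cG$ be a smooth affine $K$-group whose identity component is a torus. Let $X$ be a regular projective geometrically integral $K$-curve with function field $F$, and let $\xi_0\in H^1(F,\cG)$. Let $x_1,\dots,x_m$ be distinct closed points, $m\geq1$, and let $\Sigma$ be a finite set of further closed points, all with separable residue fields. Write $K_j$ for the residue field of $x_j$, and let $u_j\in F$ be a local parameter there.

For each $j\ge1$ let $\xi_j\in H^1(K_j(y),\cG)$, and let $\Omega_j$ be a test field for $K_j(y)$. Assume that $\xi_0$ over $K_j((u_j))$ is linked with $\xi_j$ over $K_j((1/y))$. Then there are $\xi\in H^1(F,\cG)$ and $K$-embeddings $F\to\Omega_j$ such that $\xi$ agrees with $\xi_j$ over $\Omega_j$, and with $\xi_0$ over the completion of $F$ at each point of $\Sigma$.
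\end{proposition}

\begin{proof}
Embed $\cG$ in $\GL_n$. The quotient $B=\GL_n/\cG$ is smooth and affine, and we fix a closed embedding $B\subset\mathbb{A}^M$. For every field $E\supset K$ the set $H^1(E,\cG)$ is the set of $\GL_n(E)$-orbits in $B(E)$. If $E$ is henselian these orbits are open, because the orbit maps are smooth \cite[Section 3.1]{GGM}. Choose points $b_j$ representing the $\xi_j$, for $j\ge0$.

\step{Patching over $K((\varepsilon))$}

Put $F'=K((\varepsilon))(X)$. Blow up $X\times_K\operatorname{Spec}K[[\varepsilon]]$ at the points $x_j$ of its closed fiber. The result is a regular model of $F'$. Its closed fiber is the union of $X$ and lines $\mathbb{P}^1_{K_j}$ with coordinates $y=u_j/\varepsilon$, and the $j$-th line meets $X$ at the point $P_j$ where $y=\infty$. We use the patching framework attached to the points $P_j$; see \cite[Section 2]{Da}.

The field attached to $U_0=X\setminus\{x_1,\dots,x_m\}$ contains $F$. The field attached to the $j$-th affine line $U_j$ is the fraction field of $K_j[y][[\varepsilon]]$. With $z=1/y$, the field at $P_j$ is $K_j((u_j,z))$, and its two branch fields are $K_j((u_j))((z))$ and $K_j((z))((u_j))$. The linking hypothesis therefore supplies a patching problem for $\cG$-torsors. By \cite[Theorem 2.3]{HHK15} it has a solution. We obtain $b\in B(F')$ lying in the orbit of $b_j$ over $F_{U_j}$ for all $j\geq0$.

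\step{Approximation}

The field $F_{U_j}$, for $j\ge1$, embeds in the completions $K_j((\varepsilon))((y))$ and $K_j(y)((\varepsilon))$ of $F'$. The field $F_{U_0}$ embeds in the completion of $F'$ at each $x\in\Sigma$. These completions belong to distinct discrete valuations. By weak approximation for $\GL_n$, we may move $b$ in its $\GL_n(F')$-orbit so that the following hold coordinatewise.
\begin{enumerate}
\item[(I)] If $\Omega_j$ is of the first kind, then $b\equiv b_j$ modulo $y^\nu$ in $K_j((\varepsilon))((y))$. For $x\in\Sigma$, we have $b\equiv b_0$ to order $\nu$ at $x$.
\item[(II)] If $\Omega_j$ is of the second kind, then $b\equiv b_j$ modulo $\varepsilon$ in $K_j(y)((\varepsilon))$.
\end{enumerate}
We take $\nu$ so large that every point of $B(K_j((y)))$ congruent to $b_j$ modulo $y^\nu$ lies in the orbit of $b_j$, and similarly for $b_0$ at each $x\in\Sigma$.

Write the coordinates of $b$ as $f_\alpha/f_0$, where $f_\alpha=\sum_\beta c_{\alpha\beta}g_\beta$ with $c_{\alpha\beta}\in K[[\varepsilon]]$ and fixed $g_\beta\in F$. The condition that $b$ lies on $B$ is a finite system of polynomial equations over $K$ in the $c_{\alpha\beta}$. Next suppose $f_0$ has order $\nu_0$ at $x_j$. The congruence in (I) is equivalent to the vanishing of all $f_\alpha-b_{j,\alpha}f_0$ to order $\nu+\nu_0$, and it follows from this vanishing as long as the coefficient of $u_j^{\nu_0}$ in $f_0$ is nonzero. The vanishing is again a finite system of polynomial equations, now in the $c_{\alpha\beta}$ and $\varepsilon$. The same applies to the points of $\Sigma$. The nonvanishing conditions and (II) are open in the $\varepsilon$-adic topology.

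By Greenberg's approximation theorem \cite{Gr}, we may therefore assume that the $c_{\alpha\beta}$ lie in the henselization of $K[\varepsilon]_{(\varepsilon)}$. They are then regular functions on a smooth geometrically integral $K$-curve $T$, which has a rational point $o$ with local parameter $\varepsilon$.

\step{Specialization}

For all but finitely many $\tau\in T(K)$, the value $e=\varepsilon(\tau)$ is nonzero and $b$ specializes to a point $b_\tau\in B(F)$ satisfying (I) with $y=u_j/e$. The set $T(K)$ is infinite, and in the henselian case $o$ is not isolated in it. Let $\xi$ be the class of $b_\tau$. By the choice of $\nu$, it has the required properties at $\Sigma$ and for the test fields of the first kind.

Let $\Omega_j$ be of the second kind. Consider the curve $T_j\subset T\times X$ over $K_j(y)$ given by $u_j=\varepsilon y$. It has the rational point $o_j=(o,x_j)$, and it is \'etale over $T$ there. Its completed local ring at $o_j$ is $K_j(y)[[\varepsilon]]$. So (II) says that $b$ defines a morphism to $B$ near $o_j$, with value $b_j$ at $o_j$.

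If $\tau$ is close to $o$ in $T(K)$, then it is close to $o$ in $T(\Omega_j)$. By the implicit function theorem \cite[Section 3.1]{GGM}, it lifts to a point $\tau_j\in T_j(\Omega_j)$ close to $o_j$. At this point $u_j=ey$ is transcendental over $K$, so $\tau_j$ defines a $K$-embedding $F\to\Omega_j$. The embedding carries $b_\tau$ to $b(\tau_j)$, which is close to $b_j$ and hence lies in its orbit. Thus any $\tau$ sufficiently close to $o$, outside a finite set, works for all $j$.
\end{proof}

We will also use Grothendieck's theorem on the lifting of tame covers in the following form.

\begin{theorem}[{\cite[Expos\'e XIII, Section 2]{SGA}}]\label{lift}
Let $O$ be a henselian valuation ring with perfect residue field $\kappa$. Let $\cS$ be a finite \'etale $O$-group whose order is invertible in $O$. Every class in $H^1(\kappa(y),\cS)$ that is unramified at $\infty$ is the reduction of an $\cS$-torsor over the complement in $\mathbb{P}^1_O$ of the zeros of a monic polynomial with separable reduction.
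\end{theorem}

\begin{notation}\label{pairs}
For a finite group $G$, put $\cN=(\mathbb{G}_m^G/\mathbb{G}_m)\rtimes G$. The set $H^1(E,\cN)$ classifies pairs $L\subset D$, where $L$ is a $G$-Galois $E$-algebra and $D$ is a central simple $E$-algebra of degree $|G|$. Given $L$ and a Brauer class split by $L$, there is a unique such pair with $D$ in that class, namely a crossed product. If the class is zero, the pair is the image of $L$ under $H^1(E,G)\to H^1(E,\cN)$.
\end{notation}

\section{Restrictions on Sylow Subgroups}\label{necessity}

A \emph{function field} over $K$ will mean a finitely generated extension of transcendence degree 1. For a convex subgroup $\Delta\subset\Gamma$, let $v_\Delta$ be the coarsening of $v$ with value group $\Gamma/\Delta$, and let $K_\Delta$ be its residue field. Then $v_\Delta$ is henselian, and $K_\Delta$ is henselian with value group $\Delta$ and residue field $k$. We write $\theta$ for the $\ell$-adic cyclotomic character, and $F_w$ for the henselization of a field $F$ at a valuation $w$.

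We recall three facts. Let $\Omega$ be henselian, with value group $\Lambda$ and residue field $\kappa$ of characteristic different from $\ell$.
\begin{enumerate}
\item[(V1)] A homomorphism from $\Gal(\Omega)$ to an $\ell$-group factors through a quotient $I\rtimes\Gal(\kappa)$. Here $I=\operatorname{Hom}(\Lambda,\Z_\ell(1))$ is a product of $\rk_\ell\Lambda$ copies of $\Z_\ell$, and $\Gal(\kappa)$ acts on it through $\theta$ \cite[Chapter 5]{EP}.
\item[(V2)] Let $D$ be a central division $\Omega$-algebra of $\ell$-power degree. The valuation extends to $D$, and the residue division algebra $\bar D$ has $\ell$-power degree. Its center $Z$ is abelian over $\kappa$, and $\Gal(Z/\kappa)$ is a quotient of the relative value group of $D$, so it has rank at most $\rk_\ell\Lambda$. Moreover $\deg\bar D<\deg D$ unless $D$ is unramified with $Z=\kappa$ \cite[Section 1]{JW}.
\item[(V3)] Let $\chi_1,\dots,\chi_r$ be unramified characters of $\ell$-power order whose cyclic extensions are linearly disjoint, and let $Z/\kappa$ be the residue extension of their compositum. Let $t_1,\dots,t_r\in\Omega^\times$ have linearly independent values in $\Lambda/\ell\Lambda$. If $\beta\in\Br(\Omega)$ is unramified with reduction $\bar\beta$, then
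\[\ind\Bigl(\beta+\sum_j(\chi_j,t_j)\Bigr)=[Z:\kappa]\cdot\ind(\bar\beta_Z)\]
\cite[Example 4.3 and Theorem 5.15]{JW}.
\end{enumerate}
We also use that $\rk_\ell$ does not change on passing to a subgroup of finite index. It follows that $\rk_\ell\Lambda\le\rk_\ell\Gamma+1$ when $\Gamma\subset\Lambda$ and $\Lambda/\Gamma$ has rational rank at most 1.

\begin{lemma}\label{localglobal}
Let $K$ have a nontrivial henselian valuation $v$, and let $F$ be a function field over $K$. Let $D$ be a central division $F$-algebra of $\ell$-power degree, with $\ell\ne\chr K$. Then $F$ has a nontrivial valuation $w$, whose ring contains the ring of $v$, such that $D\otimes_FF_w$ is a division algebra.
\end{lemma}

\begin{proof}
We may assume $D\neq F$. Since $D$ remains a division algebra over purely inseparable extensions, we may assume that $K$ is perfect. Replacing $K$ by its algebraic closure in $F$, we have $F=K(X)$ with $X$ smooth, projective and geometrically integral.

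Suppose first that $v$ has a coarsening $v_1$ of rank one, and let $\hat K$ be the completion at $v_1$. A perfect henselian field is existentially closed in its completion \cite[Theorem 5.9]{Ku}. A zero divisor of $D$ over $\hat K(X)$ could therefore be specialized to one over $F$, so there is none. Let $Y$ be the variety of right ideals of $D$ of reduced dimension $(\deg D)/\ell$. It is smooth, and it has a point over a field $E\supset F$ exactly when $D_E$ is not a division algebra. The connected rational group $\GL_1(D)$ acts transitively on $Y(E)$ whenever this set is nonempty.

For such a variety, Mehmeti's theorem \cite{Me} says that $Y(\hat K(X))\neq\emptyset$ provided $Y$ has a point in the completion of $\hat K(X)$ at every nontrivial rank one valuation that extends $v_1$ or is trivial on $\hat K$. So $D$ remains a division algebra over one of these completions, say $\Omega$. If its valuation is trivial on $\hat K$, we compose it with the valuation of its residue field, which is finite over $\hat K$. In both cases $\Omega$ has a henselian valuation extending $v_1$. We take $w$ to be its restriction to $F$.

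Now suppose that $v$ has no coarsening of rank one. Then no single element generates $\Gamma$ as a convex subgroup. The curve and the algebra descend to $X_0$ and $D_0$ over the perfect closure $K_0$ of a finitely generated subfield. As $v$ has finite rank on $K_0$, some nontrivial coarsening $v_\Delta$ is trivial on $K_0$. Extend it to the valuation $w$ of $F$ that is trivial on $K_0(X_0)$ and has residue field $K_\Delta(X_0)$.

Every finitely generated extension of $K_0$ inside $K_\Delta$ is separably generated, so it embeds in $K$ over $K_0$ by Hensel's lemma. Hence $D_0$ has no zero divisors over $K_\Delta(X_0)$. Thus $D\otimes_FF_w$ is unramified and its reduction is a division algebra, so it is a division algebra.
\end{proof}

To make the induction work, we allow subfields that are not maximal and we allow $v$ to be trivial.

\begin{proposition}\label{necessary}
Let $K$ be henselian with residue field $k$ separably closed or finite, let $\ell\neq\chr k$, and let $F$ be a function field over $K$. Let $A$ be an abelian normal subgroup of a finite $\ell$-group $N$. Let $\varphi:\Gal(F)\to N$ be a homomorphism such that $N=A\cdot\im\varphi$ and each $\varphi(\sigma)$ acts on $A$ as the $\theta(\sigma)$-th power. Suppose that the fixed field $L$ of $\varphi^{-1}(A)$ embeds in a central division $F$-algebra $D$ of $\ell$-power degree. Then there is a $K$-series from $A$ to $N$.
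\end{proposition}

\begin{proof}
We begin with an observation. Let $\Omega\supset F$ be a henselian field as in (V1) over which $D$ remains a division algebra. Then $L\otimes_F\Omega$ is a field, so $N=A\cdot\varphi(\Gal(\Omega))$. Put $A'=A\cdot\varphi(I)$. Since $\theta$ is trivial on $I$, the group $A'$ is abelian, and each $\varphi(\sigma)$ with $\sigma\in\Gal(\Omega)$ acts on it as the $\theta(\sigma)$-th power. So all of $N$ acts on $A'$ by powers with exponents in $\Theta$. The rank of $A'/A$ is at most $\rk_\ell\Lambda$. Finally $N/A'=\Gal(l/\kappa)$, where $l$ is the residue field of $L\otimes_F\Omega$.

\step{Trivial Valuation}

Let $\Gamma=0$. If $k$ is separably closed, then $D=F$ by Tsen's theorem, and so $N=A$. If $k$ is finite, then $F$ is a global field. The index of $D$ is the least common multiple of its local indices, so $D$ remains a division algebra over some completion $\Omega$. Then $A\le A'\trianglelefteq N$ is a series of type $(1)$.

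\step{Choosing a Valuation}

Now let $\Gamma\neq0$, and argue by induction on $\deg D$. Consider the valuation rings of $F$ that contain the ring of $v$ and over whose henselization $D$ remains a division algebra. The ring $F$ is one of them. The henselization at the intersection of a chain is the union of the henselizations at its members, as one sees by intersecting decomposition groups. So Zorn's lemma gives a minimal such ring. Let $w$ be its valuation, $\Omega=F_w$, and $\kappa$ the residue field. The restriction of $w$ to $K$ is $v_\Delta$ for some convex subgroup $\Delta$.

\step{Algebraic Residue Extension}

Suppose $\kappa$ is algebraic over $K_\Delta$. Composing $w$ with the valuation of $\kappa$ gives a henselian valuation on $\Omega$ extending $v$. Its residue field is algebraic over $k$, and its value group $\Lambda$ satisfies $\rk_\ell\Lambda\le n+1$, where $n=\rk_\ell\Gamma$. Apply the observation to this valuation. Choose $A\le A_1\le A'$ with $A_1/A$ of rank at most $n$ and $A'/A_1$ cyclic. We use the chain $\Gamma\supsetneq0$.

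If $k$ is finite, then $N/A'$ is cyclic, and $A\le A_1\le A'\trianglelefteq N\trianglelefteq N$ is a $K$-series. If $k$ is separably closed, then $N=A'$, and $A\le A_1\trianglelefteq N$ is a $K$-series when $n\geq1$. When $n=0$, the field $\Omega$ has $\ell$-cohomological dimension at most 1, so $D=F$ and $N=A$.

\step{Transcendental Residue Extension}

Otherwise $\kappa$ is a function field over $K_\Delta$, and the value group $\Lambda$ of $w$ contains $\Gamma/\Delta$ with finite index. Let $\bar D$ be the residue algebra of $D_\Omega$, with center $Z$.

We claim that $\Delta=0$ or $\deg\bar D<\deg D$. If not, then $D_\Omega$ is unramified with $Z=\kappa$, and Lemma \ref{localglobal} gives a nontrivial valuation $w'$ on $\kappa$ for which $\bar D\otimes_\kappa\kappa_{w'}$ is a division algebra. The henselization of $F$ at the composite of $w$ and $w'$ is the unramified extension of $\Omega$ with residue field $\kappa_{w'}$. So $D$ remains a division algebra over it, against the minimality of $w$. The claim also shows that $\Delta\neq\Gamma$, since otherwise $w$ would be trivial and $\bar D=D$.

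Apply the observation to $w$ and put $A_1=A'$. Using (V1), let $\varphi_1$ be the restriction of $\varphi$ to $\Gal(Z)\subset\Gal(\kappa)$, and put $N_1=A_1\cdot\im\varphi_1$. Then $N_1$ is normal in $N$ and $N/N_1=\Gal((l\cap Z)/\kappa)$. By (V2), this group is abelian of rank at most $\rk_\ell(\Gamma/\Delta)$. The same bound holds for $A_1/A$.

The fixed field of $\varphi_1^{-1}(A_1)$ is the compositum $lZ$, which is a subfield of $\bar D$. By the case of a trivial valuation or by induction, there is a $K_\Delta$-series from $A_1$ to $N_1$. Adjoining $A$ and $N$ at its two ends gives a $K$-series.
\end{proof}

\section{Local Admissibility of $\ell$-Sylow Subgroups}\label{tame}

Fix $\ell\neq\chr k$. In this section we turn a $K$-series into a cover of the line together with a Brauer class of large index.

We first enlarge $K$ to the perfect closure of the fixed field of an $\ell$-Sylow subgroup of $\Gal(K)$. This leaves the numbers $\rk_\ell(\Delta_{i-1}/\Delta_i)$ unchanged, and it replaces $\Theta$ by its pro-$\ell$ part. Conjugation in an $\ell$-group has $\ell$-power order, so a given series still satisfies Definition \ref{series}(ii). Until Proposition \ref{tamepiece} we work in the following setting, which passes to every $K_\Delta$.

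\begin{notation}\label{special}
The field $K$ is henselian, possibly with trivial valuation, and all of its finite extensions have $\ell$-power degree. Hence every $K_\Delta$ is perfect. The residue field $k$ is either algebraically closed or the maximal prime-to-$\ell$ extension of a finite field. In the second case, the type of a $K$-series has the additional last entry $1$.

All finite extensions of $k$ are PAC \cite[Corollary 11.2.4]{FJ}. The character $\theta$ identifies $\Gal(k)$ with $\Theta$, which is trivial or isomorphic to $\Z_\ell$. So each open subgroup $\Theta'\subset\Theta$ determines an extension $k'/k$ and an unramified extension $K'/K$.
\end{notation}

\begin{definition}
An \emph{oriented group} is a pro-$\ell$ group $\Pi$ with a homomorphism $\theta:\Pi\to\Theta$. It is \emph{small} if $\ker\theta$ is finite. It acts through $\theta$ on $\Z_\ell(1)$ and on $W=\Q_\ell/\Z_\ell(1)$. For a field $E\supset K$, a homomorphism $\varphi:\Gal(E)\to\Pi$ is \emph{oriented} if $\theta\varphi$ is the cyclotomic character. If $E=K'(y)$, we call $\varphi$ \emph{constant at $\infty$} if its restriction to $\Gal(K'((1/y)))$ factors through $\Gal(k')$.
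\end{definition}

An oriented $\varphi$ induces a map $\varphi^*:H^2(\Pi,W)\to\Br(E)$. It depends on a choice of roots of unity only up to an $\ell$-adic unit, which does not affect indices.

Suppose $S$ is small and $\theta(S)=\Theta'$. Choose a section $\Theta'\to S$. Twisting $\ker\theta$ by this section gives a finite \'etale $k'$-group $\cS$, which lifts to the valuation ring of $K'$. For $E\supset K'$, the set $H^1(E,\cS)$ consists of the oriented homomorphisms $\Gal(E)\to S$ up to conjugation by $\ker\theta$.

\begin{proposition}\label{construction}
In the setting of Notation \ref{special}, suppose there is a $K$-series from $A$ to $N$. Then there are an open subgroup $\Theta'\subset\Theta$, a small oriented group $S$ with $\theta(S)=\Theta'$, a homomorphism $\rho:S\to N$, a class $c\in H^2(S,W)$, an oriented homomorphism $\varphi:\Gal(K'(y))\to S$, and a test field $\Omega$ for $K'(y)$, such that:
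\begin{enumerate}
\item[i.] $\rho(s)$ acts on $A$ as the $\theta(s)$-th power, for all $s\in S$,
\item[ii.] $c$ restricts to zero on $\rho^{-1}(A)$,
\item[iii.] $\varphi$ is constant at $\infty$, and
\item[iv.] $\varphi^*c$ has index at least $[N:A]$ over $\Omega$.
\end{enumerate}
\end{proposition}

The proof is by induction on the length of the series. We set up the group theory of the inductive step first. Put $r=r_1$ and write
\[A_1/A=\bigoplus_{j=1}^r\Z/e_j,\qquad N/N_1=\bigoplus_{j=1}^r\Z/d_j,\qquad C=\bigoplus_{j=1}^r\Z/d_je_j.\]
Thus $C$ maps onto $N/N_1$, and $|C|\cdot[N_1:A_1]=[N:A]$. Choose $z_j\in A_1$ lifting the generator of $\Z/e_j$. Let
\[\tilde N=\{(g,s)\in N\times\Theta : gag^{-1}=a^s\text{ for all }a\in A_1\}.\]
This group maps onto $N$, and its image in $\Theta$ is an open subgroup. We take that image to be $\Theta'$.

Suppose that $\Pi$ is an oriented group with homomorphisms $\rho_0:\Pi\to N$ and $\chi=(\chi_j):\Pi\to C$, such that
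\begin{equation}\label{compatible}
((\rho_0,\theta),\chi)\text{ maps }\Pi\text{ into }\tilde N\times_{N/N_1}C.
\end{equation}
We regard each $\chi_j$ as a character with values in $\Q_\ell/\Z_\ell$. Let $b\in H^2(\Pi,W)$. Define
\begin{gather*}
\Pi^+=\Z_\ell(1)^r\rtimes\Pi,\qquad \rho(a,g)=z_1^{a_1}\cdots z_r^{a_r}\rho_0(g),\\
c=b+\sum_j\chi_j\cup\tau_j\in H^2(\Pi^+,W),
\end{gather*}
where $\tau_j$ is the cocycle $(a,g)\mapsto a_j$. By \eqref{compatible}, $\rho$ is a homomorphism satisfying (i). Put $R=\rho_0^{-1}(A_1)$, an open normal subgroup of $\Pi$. Let $\lambda_j:R\to\Z/e_j$ be the $j$-th coordinate of $\rho_0$ in $A_1/A$. Since $A_1$ is abelian, $R$ acts trivially on $\Z/e_j(1)$. Since $A_1\le N_1$, the character $\chi_j|_R$ is killed by $e_j$. So we may form
\[\gamma=b|_R-\sum_j\chi_j\cup\lambda_j\in H^2(R,W).\]

\begin{lemma}\label{ramify}
Suppose $\gamma=0$. Then $\Pi$ has a small quotient $\bar S$ with the following property. For some $m$, the maps $\rho$ and $\chi$ and the classes $b$ and $c$ are defined on $S=(\Z/\ell^m(1))^r\rtimes\bar S$, with $b$ and $\chi$ coming from $\bar S$, and (i) and (ii) hold on $S$.
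\end{lemma}

\begin{proof}
The subgroup $\rho^{-1}(A)$ of $\Pi^+$ lies in $\Z_\ell(1)^r\rtimes R$, and on it $\tau_j\equiv-\lambda_j$ modulo $e_j$. So the restriction of $c$ to it is inflated from $\gamma$, and therefore vanishes. The group $\Pi^+$ is the inverse limit of the groups $S$ of the stated form. Cohomology with discrete coefficients commutes with this limit, so any sufficiently large $S$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
If the series has length zero, then $K$ is algebraically closed and $N=A$. We take $S=1$ and $\Omega=K((y))$. So assume that the length is positive.

\step{The Last Layer over a Finite Field}

Suppose $\Gamma=0$. Then $\Theta\cong\Z_\ell$, $r=1$ and $N_1=A_1$. A group is not the union of two proper subgroups, so there is $(g,s)\in\tilde N$ such that $s$ generates $\Theta'$ and $g$ generates $N/N_1$. Take $\Pi=\Theta'$ and $b=0$. Put $\rho_0(s)=g$, and let $\chi(s)$ be a generator of $C$ lying over the class of $g$. Since $R\cong\Z_\ell$, we have $H^2(R,W)=0$. So Lemma \ref{ramify} applies, with $\bar S=\Theta'$.

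Let $\varphi$ have as its two components a Kummer cocycle of $y/(y+1)$ and the cyclotomic character. It is constant at $\infty$, because $y/(y+1)$ takes the value 1 there. Over $\Omega=k'((y))$ we have $\varphi^*c=(\chi,y)$. This class has index $|C|=[N:A]$.

\step{A Free Product}

Now suppose $\Gamma\neq0$. Put $\Delta=\Delta_1$ and $\bar K=K_\Delta$. The inner part of our series is a $\bar K$-series from $A_1$ to $N_1$. By induction we obtain data $\Theta_1,S_1,\rho_1,c_1,\varphi_1,\Omega_1$ for it. Let $\bar K_1/\bar K$ and $k_1/k$ be the extensions determined by $\Theta_1$, and let $\bar K'/\bar K$ be the one determined by $\Theta'$. Property (i) gives $\Theta_1\subset\Theta'$, so $\bar K'\subset\bar K_1$.

Choose a free pro-$\ell$ group $\Phi$ mapping onto $\tilde N\times_{N/N_1}C$, and let $\Pi=S_1*\Phi$ be the free pro-$\ell$ product. Define $\rho_0,\theta,\chi$ on $\Phi$ by the three projections, and on $S_1$ by $\rho_1,\theta,0$. Then \eqref{compatible} holds, $\theta(\Pi)=\Theta'$, and $\chi$ is surjective.

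For every discrete $\ell$-primary $\Pi$-module $M$, restriction gives an isomorphism
\[H^2(\Pi,M)\cong H^2(S_1,M)\oplus H^2(\Phi,M)=H^2(S_1,M)\]
by \cite[Theorem 4.1.4]{NSW}. Taking $M=W$, we let $b$ be the class that restricts to $c_1$. Taking $M$ to be coinduced from $R$, we see that $H^2(R,W)$ injects into the product of the groups $H^2(R\cap gS_1g^{-1},W)$ for $g\in\Pi$. Each $\chi_j$ vanishes on $gS_1g^{-1}$. Since $R$ is normal, $R\cap gS_1g^{-1}$ is conjugate to $R\cap S_1=\rho_1^{-1}(A_1)$, and $c_1$ vanishes on the latter. Hence $\gamma=0$.

Let $\bar S$ and $S$ be given by Lemma \ref{ramify}, and let $\cS$ be the finite \'etale group attached to $\bar S$. We regard $\varphi_1$ as taking values in $\bar S$.

\step{A Cover over the Residue Field}

We claim that there is an oriented $\bar\varphi:\Gal(\bar K'(y))\to\bar S$ such that:
\begin{enumerate}
\item[(a)] $\bar\varphi$ is constant at $\infty$,
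\item[(b)] $\chi\bar\varphi$ maps onto $C$, and
\item[(c)] $\bar\varphi$ is conjugate to $\varphi_1$ over $\Omega_1$, for some $\bar K'$-embedding $\bar K'(y)\to\Omega_1$.
\end{enumerate}
Finite split embedding problems over a large field have proper regular solutions \cite[Main Theorem A]{Po}, and PAC fields are large. So there is a geometrically connected $\cS$-torsor $\psi$ over $k'(y)$. As an oriented homomorphism it maps onto $\bar S$. After a change of coordinate, it is unramified at $\infty$.

At $\infty$, the homomorphism $\varphi_1$ comes from a class $\eta\in H^1(k_1,\cS)$. We look for $\eta$ among the fibers of $\psi$, by the twisting argument of D\`ebes \cite{De}. Over the unramified locus of $\psi$ in $\mathbb{A}^1_{k_1}$, the scheme $Y=\operatorname{Isom}(\eta,\psi)$ is a geometrically integral curve. If $a\in k_1$ is the image of a $k_1$-point of $Y$, then the fiber of $\psi$ at $a$ is $\eta$. Apply the PAC property of $k'$ to the Weil restriction of $Y$. This gives such an $a$ with $k'(a)=k_1$.

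Lift $\psi$ to a class $\xi_0$ over $\bar K'(y)$ by Theorem \ref{lift}, and lift $a$ to an integral element of $\bar K_1$. (If $\Delta=0$ there is nothing to lift.) We obtain a closed point $x_1$ of the line over $\bar K'$, with residue field $\bar K_1$. By Hensel's lemma, $\xi_0$ is unramified at $x_1$ with fiber $\eta$, and it is constant at $\infty$. By Lemma \ref{link}(i), $\xi_0$ at $x_1$ is linked with $\varphi_1$ at $\infty$.

Now apply Proposition \ref{patch} over $\bar K'$, with $\xi_1=\varphi_1$ and with $\Sigma$ consisting of $\infty$ and the branch points of $\xi_0$. Let $\bar\varphi$ be the resulting class. It satisfies (a) and (c). The map $\chi\xi_0$ is onto $C$, because its reduction $\chi\psi$ is. Its decomposition groups at the points of $\Sigma$ generate $C$, because an unramified cover of $\mathbb{P}^1$ that splits at $\infty$ is trivial. These are also decomposition groups of $\chi\bar\varphi$, which proves (b).

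\step{Adding Ramification}

Apply Theorem \ref{lift} to $v_\Delta$, and lift $\bar\varphi$ to an oriented $\varphi_0:\Gal(K'(y))\to\bar S$. It is constant at $\infty$. It is unramified at the Gauss extension of $v_\Delta$ to $K'(y)$, with reduction $\bar\varphi$. Let $\Omega$ be the henselization at this Gauss valuation. Since $\Delta\neq\Gamma$, it is a test field.

Because $r\le\rk_\ell(\Gamma/\Delta)$, there are $t_1,\dots,t_r\in K^\times$ whose values under $v_\Delta$ are linearly independent modulo $\ell$. Choose $\delta\in K^\times$ with $v_\Delta(\delta)>0$ and $v_\Delta(\delta)>v_\Delta(t_j)$ for all $j$, and put
\[f_j=\frac{t_j+\delta y}{1+\delta y}.\]
Then $f_j(\infty)=1$, and $f_j/t_j$ is a $1$-unit in $\Omega$. Let $\varphi:\Gal(K'(y))\to S$ have as its components Kummer cocycles of $f_1,\dots,f_r$ together with $\varphi_0$. It is oriented and constant at $\infty$. Over $\Omega$ we have
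\[\varphi^*c=\varphi_0^*b+\sum_j(\chi_j\varphi_0,t_j).\]

Let $Z$ be the extension of $\bar K'(y)$ cut out by $\chi\bar\varphi$. By (b) and (V3), this class has index $|C|\cdot\ind((\bar\varphi^*b)_Z)$. Since $\chi\varphi_1=0$, the embedding in (c) extends to $Z$. Over $\Omega_1$ the class $\bar\varphi^*b$ becomes $\varphi_1^*c_1$, which has index at least $[N_1:A_1]$. So $\varphi^*c$ has index at least $|C|\cdot[N_1:A_1]=[N:A]$ over $\Omega$.
\end{proof}

We now return to the original base field and to the group $\cN$ of Notation \ref{pairs}.

\begin{proposition}\label{tamepiece}
Let $K$ have a nontrivial henselian valuation with separably closed or finite residue field $k$, and let $\ell\neq\chr k$. Let $P$ be an $\ell$-subgroup of $G$ with a $K$-series from $1$ to $P$. Then there are a finite separable extension $K_\ell/K$, a class $\xi_\ell\in H^1(K_\ell(y),\cN)$, and a test field $\Omega_\ell$ for $K_\ell(y)$, such that:
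\begin{enumerate}
\item[i.] the algebra of $\xi_\ell$ has index divisible by $|P|$ over $\Omega_\ell$, and
\item[ii.] over $K_\ell((1/y))$, the class $\xi_\ell$ is linked with the trivial class.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge $K$ as at the start of this section, and apply Proposition \ref{construction} with $A=1$ and $N=P$. Over the resulting field $K'(y)$, the homomorphism $\rho\varphi$ defines a $G$-Galois algebra $L$. It splits $\alpha=\varphi^*c$, because $c$ vanishes on $\ker\rho$. The index of $\alpha$ over $\Omega$ is a power of $\ell$ that is at least $|P|$.

The group $\Gal(k')$ is trivial or $\Z_\ell$. So the decomposition group at $\infty$ has cyclic image $H\subset P$, and $\alpha$ vanishes on that decomposition group. Galois cohomology is unchanged by purely inseparable extensions and commutes with direct limits of fields. Hence $L$, $\alpha$, the splitting of $\alpha$ by $L$, and the two properties at $\infty$ all descend to $K_\ell(y)$ for some finite separable extension $K_\ell$ of the original field $K$.

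Let $\xi_\ell$ be the corresponding pair, and put $\Omega_\ell=\Omega$. Over $K_\ell((1/y))$ the class $\xi_\ell$ comes from $H\subset\cN$. The extensions $K_\ell(\mu_{\ell^m})/K_\ell$ are unramified, hence cyclic. So Lemma \ref{link}(ii) gives (ii).
\end{proof}

\section{Local Admissibility of the $p$-Sylow Subgroup}\label{wild}

In characteristic $p$ we use, as in \cite[Section 3]{Da}, the following result of Saltman \cite[Theorem 1$'$]{Sa77}. Let $E$ be a field of characteristic $p$ such that $E/\{a^p-a:a\in E\}$ is infinite. Then a cyclic division algebra of degree $p^m$ over $E$ has a Galois maximal subfield with any prescribed group of order $p^m$. This applies to every rational function field $E$ of characteristic $p$.

\begin{proposition}\label{wildpiece}
Let $K$ be an infinite field of characteristic $p$ that has a finite extension of degree divisible by $p$. Let $K_*/K$ be finite and separable, and let $P\subset G$ have order $p^m>1$. Then there are a finite separable extension $K_p/K_*$ and a class $\xi_p\in H^1(K_p(y),\cN)$ such that:
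\begin{enumerate}
\item[i.] the algebra of $\xi_p$ has index $|P|$ over $\Omega_p=K_p((y))$, and
\item[ii.] over $K_p((1/y))$, the class $\xi_p$ is linked with the trivial class.
\end{enumerate}
\end{proposition}

\begin{proof}
If $K$ is imperfect, put $K_p=K_*$ and $a=1/y$, and choose $f\in K_*$ that is not a $p$-th power. If $K$ is perfect, then a $p$-Sylow subgroup of $\Gal(K)$ is nontrivial. It is infinite by the Artin--Schreier theorem. So some finite extension $K_p$ of $K_*$ has a cyclic extension of degree $p$, given by $x^p-x=a_0$. In this case put $a=a_0/(1+y)$ and $f=y$.

In both cases $f$ is not a norm from the extension of $K_p((y))$ given by $x^p-x=a$. Indeed, in the first case this extension is totally ramified, so the residue of a unit norm is a $p$-th power. In the second case it is unramified, so norms have valuation divisible by $p$.

Let $\chi$ be the character of $\Gal(K_p(y))$ of order $p^m$ given by the Witt vector $(a,0,\dots,0)$, and let $D$ be the cyclic algebra $(\chi,f)$. We have just shown that $p^{m-1}[D]\neq0$ over $K_p((y))$. So $D$ is a division algebra there. Since $a$ vanishes at $\infty$, both $\chi$ and $D$ split over $K_p((1/y))$.

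By Saltman's theorem, $D$ has a Galois maximal subfield with group $P$. Let $L$ be the induced $G$-Galois algebra, and let $\xi_p$ be the pair determined by $L$ and $[D]$. Over $K_p((1/y))$ it comes from $P\subset\cN$, so Lemma \ref{link}(ii) applies.
\end{proof}

\section{Main Theorem}\label{mainsection}

\begin{theorem}\label{main}
Let $K$ be a field with a nontrivial henselian valuation whose residue field $k$ is separably closed or finite. Let $F$ be the function field of a regular projective geometrically integral $K$-curve $X$, with $X(K)\neq\emptyset$ if $k$ is finite. Let $G$ be a finite group, of order prime to $\chr k$ if $\chr K\ne\chr k$. Then $G$ is admissible over $F$ if and only if:
\begin{enumerate}
\item[i.] for each prime $\ell\neq\chr k$ there is a $K$-series from $1$ to an $\ell$-Sylow subgroup of $G$, and
\item[ii.] if $p=\chr K$ divides $|G|$, then $K$ has a finite extension of degree divisible by $p$.
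\end{enumerate}
\end{theorem}

\begin{proof}
We deduce necessity from Section \ref{necessity}. For sufficiency, we place one Sylow piece at each of several closed points of $X$ and patch these pieces with the trivial pair.

\step{The Conditions are Necessary}

Let $L/F$ be a Galois maximal subfield of a division algebra $D$, with group $G$, and let $P$ be an $\ell$-Sylow subgroup. The centralizer of $L^P$ in $D$ is a central division $L^P$-algebra of degree $|P|$ that contains $L$. If $\ell\neq\chr k$, apply Proposition \ref{necessary} to the function field $L^P$, with $A=1$ and $N=P$. This gives (i).

Now let $\ell=p=\chr K$, and suppose that all finite extensions of $K$ have degree prime to $p$. By Tsen's theorem the centralizer splits over a finite constant extension of $L^P$. Since $K$ is perfect and $\Gal(K)$ has order prime to $p$, this extension has degree prime to $p$. Hence $P=1$, which gives (ii).

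\step{Choosing the Points}

Conversely, assume (i) and (ii), with $G\neq1$. Choose a closed point of $X$ with separable residue field $K_*$, taking $K_*=K$ if $k$ is finite. Passing from $K$ to $K_*$ changes neither $\Theta$ nor the numbers $\rk_\ell(\Delta_{i-1}/\Delta_i)$. So we may apply Proposition \ref{tamepiece} over $K_*$ for each prime $\ell\ne\chr k$ dividing $|G|$. If $\chr k$ divides $|G|$, then it equals $\chr K$ and Proposition \ref{wildpiece} applies. Thus for every prime $\ell$ dividing $|G|$ we have $K_\ell\supset K_*$, $\xi_\ell$ and $\Omega_\ell$.

The curve $X$ has a smooth $K_\ell$-point. Choose $u\in F$ that is \'etale at this point. By the implicit function theorem, the values of $u$ at nearby $K_\ell$-points fill a nonempty open subset of $K_\ell$. Such a subset contains infinitely many primitive elements of $K_\ell/K$. So $X$ has infinitely many closed points with residue field $K_\ell$. Choose one such point $x_\ell$ for each $\ell$, all distinct.

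\step{Patching the Pieces}

Apply Proposition \ref{patch} to $\cG=\cN$, with $\xi_0$ trivial, $\Sigma=\emptyset$, and the classes $\xi_\ell$ at the points $x_\ell$. We obtain a $G$-Galois $F$-algebra $L$ contained in a central simple $F$-algebra $D$ of degree $|G|$. For each $\ell$, the index of $D$ over $\Omega_\ell$ is divisible by the order of an $\ell$-Sylow subgroup. Hence $|G|$ divides $\ind D$, and $D$ is a division algebra. So $L$ is a field, and it is a maximal subfield of $D$ with Galois group $G$.
\end{proof}

An entry $r+r'$ in the type of a series can be replaced by the two entries $r,r'$, by inserting one subgroup at each end of that layer. So when $\Gamma$ has finite rank, only the chain of all convex subgroups needs to be considered. In the first two corollaries, $F$ and $G$ are as in Theorem \ref{main}.

\begin{corollary}\label{laurent}
Let $k$ be algebraically closed and $K=k((t_1))\cdots((t_n))$, with $n\ge1$. Then $G$ is admissible over $F$ if and only if, for each $\ell\neq\chr k$, an $\ell$-Sylow subgroup $P$ has a series from $1$ to $P$ of type $(1,\dots,1)$ with $n$ entries.

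For $n=2$, this says that $P$ has an abelian normal subgroup $M$ with cyclic quotient, and a cyclic central subgroup $A\le M$ such that $M/A$ has rank at most 2. In particular, every group with metacyclic Sylow subgroups is admissible when $n\geq2$.
\end{corollary}

\begin{proof}
Only the case $n=2$ needs comment. In a series of type $(1,1)$, the subgroup $A_2$ is central in $N_1$ with cyclic quotient. So $N_1$ is abelian, and we take $M=N_1$ and $A=A_1$. Conversely, given $M$ and $A$, choose $A\le A_2\le M$ with both quotients cyclic. For metacyclic $P$, take $M$ cyclic and $A=1$.
\end{proof}

\begin{corollary}
Let $K$ be an $n$-dimensional local field with last residue field $\mathbb{F}_q$, where $n\geq1$. Then $G$ is admissible over $F$ if and only if, for each $\ell\nmid q$, an $\ell$-Sylow subgroup $P$ has a series from $1$ to $P$ of type $(1,\dots,1)$ with $n+1$ entries.

For $n=1$, as for $\Q_p(x)$ and $\mathbb{F}_q((t))(x)$, this is a chain $1\le A_1\le A_2\trianglelefteq N_1\trianglelefteq P$ with cyclic factors and with $A_2$ abelian, in which $P$ acts on $A_1$, and $N_1$ acts on $A_2$, by maps of the form $a\mapsto a^{q^j}$.
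\end{corollary}

\begin{corollary}
Let $K_1=\mathbb{C}((t_1))((t_2))$, and let $K_2$ be the field of Hahn series over $\mathbb{C}$ with value group $\Z+\Z\sqrt2\subset\mathbb{R}$. Both fields have absolute Galois group $\hat\Z^2$. The dihedral group of order $16$ is admissible over $K_1(x)$ but not over $K_2(x)$.
\end{corollary}

\begin{proof}
This group is metacyclic, so Corollary \ref{laurent} applies over $K_1(x)$. The value group of $K_2$ has no convex subgroups other than $0$ and itself. So a group with a $K_2$-series from $1$ has a central subgroup with abelian quotient. The dihedral group of order 16 has nilpotency class 3.
\end{proof}

\end{document}
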